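\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand*{\Otilde}{\widetilde{O}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\head}[1]{\medskip\noindent\textbf{\textsf{#1}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ex}{ex}

\title{Fault-Tolerant Diameter Oracles in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$f$-edge fault-tolerant diameter oracle} ($f$-FDO, or FDO if $f=1$) for a graph $G$ with $n$ vertices and $m$ edges estimates the diameter of $G-F$ for any set $F$ of at most $f$ edges. For unweighted directed graphs, Bil\`o, Cohen, Friedrich, and Schirneck [MFCS 2021] built an FDO with stretch $1+\eps$, space $O(m)$, and constant query time in time $\Otilde(n^{2.5794}+n^2/\eps)$. Hiken, Kirkpatrick, Nogler, and Vassilevska Williams [2026] obtained an exact FDO in time $O(n^{2.529})$. They also showed that any constant stretch below $3/2$ is as hard as Boolean matrix multiplication. Both upper bounds would stay at $n^{2.5}$ or above even if the matrix multiplication exponent $\omega<2.372$ were equal to $2$.

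We close this gap for constant $\eps$ by constructing an FDO for unweighted directed graphs with stretch $1+\eps$, space $O(m)$, and constant query time in time $\Otilde(n^\omega/\eps^2)$. The same stretch and query time are possible for \emph{two} failures, with preprocessing time $\Otilde(n^\omega/\eps^3)$ and space $\Otilde(n^2/\eps^2)$.

For unweighted undirected graphs, we construct an \emph{exact} FDO in time $\Otilde(n^\omega)$. The main step is an exact distance sensitivity oracle for one edge failure with preprocessing time $\Otilde(n^\omega)$ and query time $O(\log n)$. This matches Seidel's bound for all-pairs distances without failures. All our constructions are randomized.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The diameter of a network bounds the number of hops that any message has to travel. In an unweighted graph, directed or not, repeated squaring of the adjacency matrix finds it in time\footnote{The notation $\Otilde$ hides factors polylogarithmic in $n$. Formally, $\omega\ge2$ may be any constant such that $n\times n$ integer matrices can be multiplied with $O(n^\omega)$ operations. One can take $\omega<2.372$~\cite{ADVXXZ25}. A recent preprint announces the exponent $9/4$ over the complex numbers~\cite{OpenAI26}; nothing here depends on it.} $\Otilde(n^\omega)$. For directed graphs, this is polynomially faster than the $O(n^{2.529})$ time of Zwick's algorithm for all-pairs shortest paths (APSP)~\cite{Zwick02}.

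We study whether this advantage survives when links can break. An \emph{$f$-edge fault-tolerant diameter oracle} ($f$-FDO, or FDO if $f=1$) preprocesses a graph $G$ and is then queried with sets $F$ of at most $f$ edges. It has \emph{stretch} $\sigma$ if each answer lies between $\diam(G-F)$ and $\sigma\diam(G-F)$, and it is \emph{exact} if $\sigma=1$.

These oracles go back to Henzinger, Lincoln, Neumann, and Vassilevska Williams~\cite{HLNV17}. Bil\`o, Cohen, Friedrich, and Schirneck~\cite[Theorem~2]{BCFS21} gave an FDO for unweighted directed graphs with stretch $1+\eps$, space $O(m)$, and constant query time. Its preprocessing takes time $\Otilde(mn+n^2/\eps)$, or $\Otilde(n^{2.5794}+n^2/\eps)$ with fast matrix multiplication. They also proved that stretch below $3/2$ requires $\Omega(m)$ bits. The best preprocessing times we know of for such stretch are due to Hiken, Kirkpatrick, Nogler, and Vassilevska Williams~\cite{HKNV26}, whose oracle is exact and is built in time $\Otilde(mn)$ or $O(n^{2.529})$. They further showed that a Boolean matrix product can be read off from $O(n^2)$ queries to any FDO with constant stretch below $3/2$, on directed as well as on undirected unweighted graphs. This leaves a polynomial gap between $n^\omega$ and $n^{2.529}$.

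\head{Question 1 -- optimal preprocessing time.}
Can an FDO with stretch $1+\eps$ be built as fast as one computes the diameter of a single graph? The constructions above start from a \emph{distance sensitivity oracle} (DSO), which reports the distance of any two vertices after the failure of any edge. In particular, they solve directed APSP, and their bounds stay at $n^{2.5}$ or above however small $\omega$ is. We avoid this step and reach the lower bound.

\begin{theorem}
\label{thm:directed}
Let $G$ be an unweighted directed graph and $0<\eps\le1$. A randomized algorithm builds in time $\Otilde(n^\omega/\eps^2)$ an FDO for $G$ with stretch $1+\eps$, space $O(m)$, and query time $O(1)$.
\end{theorem}

Here and below, all answers are simultaneously correct with high probability (w.h.p.), that is, with probability $1-n^{-c}$ for any desired constant $c$. For constant $\eps<1/2$, the exponent in Theorem~\ref{thm:directed} is optimal unless Boolean matrices can be multiplied polynomially faster than in time $n^\omega$~\cite{HKNV26}. The space is optimal up to the word size~\cite{BCFS21}. The preprocessing time is polynomially below $n^{2.529}$ for all $\eps\ge n^{-0.07}$. On sparse graphs, the known $\Otilde(mn)$ bound remains the better one.

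\head{Question 2 -- a second failure.}
Is stretch $1+\eps$ at this cost limited to a single failure? For two failures, the known reductions to distance oracles give stretch at least $2$~\cite{BCCFKS23}, and the exact oracle in~\cite{BCFS21} is for undirected graphs of small diameter. We are not aware of an earlier $2$-FDO for graphs of arbitrary diameter that combines stretch below $2$, near-quadratic space, and polylogarithmic query time, whatever its preprocessing time.

\begin{theorem}
\label{thm:dual}
Let $G$ be an unweighted directed graph and $0<\eps\le1$. A randomized algorithm builds in time $\Otilde(n^\omega/\eps^3)$ a $2$-FDO for $G$ with stretch $1+\eps$, space $\Otilde(n^2/\eps^2)$, and query time $O(1)$.
\end{theorem}

The two lower bounds above also apply here. So for constant $\eps<1/2$, both the time and the space are near-optimal as functions of $n$, the former under the same condition as before.

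\head{Question 3 -- exact answers.}
Is the approximation needed to reach time $\Otilde(n^\omega)$? For undirected graphs, it is not.

\begin{theorem}
\label{thm:exact}
Let $G$ be an unweighted undirected graph. A randomized algorithm builds in time $\Otilde(n^\omega)$ an exact FDO for $G$ with space $O(m)$ and query time $O(1)$.
\end{theorem}

This again matches the lower bound of~\cite{HKNV26}. Seidel~\cite{Seidel95} solved undirected APSP in time $\Otilde(n^\omega)$, but to our knowledge the fastest preprocessing of an undirected DSO with polylogarithmic query time was the $O(n^{2.529})$ bound inherited from the directed case~\cite{KS23}. Most of the work for Theorem~\ref{thm:exact} goes into removing this discrepancy.

\begin{theorem}
\label{thm:dso}
Let $G$ be an unweighted undirected graph. A randomized algorithm builds in time $\Otilde(n^\omega)$ a data structure of size $\Otilde(n^2)$ that, given vertices $s,t$ and an edge $e$, returns the distance between $s$ and $t$ in $G-e$ in time $O(\log n)$.
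\end{theorem}

We do not know whether Theorem~\ref{thm:exact} extends to directed graphs. The derandomization of the algebraic preprocessing, asked for in~\cite{BCFS21}, is also not addressed here.

\subsection{Related Work}

We summarize the literature on the two kinds of oracles and then list the ideas that we borrow.

\head{Distance sensitivity oracles.}
Bernstein and Karger~\cite{BK09} preprocess a DSO with constant query time in time $\Otilde(mn)$. Fast matrix multiplication was brought in by Weimann and Yuster~\cite{WY13}. After work of Grandoni and Vassilevska Williams~\cite{GV20} and of Chechik and Cohen~\cite{CC20}, Ren~\cite{Ren22} reached preprocessing time $O(n^{2.7233})$ for directed and $O(n^{2.6865})$ for undirected graphs. Gu and Ren~\cite{GR21} lowered this to $O(n^{2.5794})$, and Karczmarz and Sankowski~\cite{KS23} to $O(n^{2.529})$. The last three oracles have constant query time and also support vertex failures, which Theorem~\ref{thm:dso} does not. Preprocessing time $\Otilde(n^\omega)$ was known with query time $\Otilde(n)$~\cite{KS23}.

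\head{Diameter oracles.}
Further trade-offs between stretch and space appear in~\cite{BCCFS22,BCCFKS23}, and faster preprocessing for stretch above $3/2$ in~\cite{HKNV26}. The exact FDO of Hiken et al.~\cite{HKNV26} comes from a reduction to DSOs with overhead $\Otilde(n^2)$. It needs \emph{canonical} shortest paths, that is, a system of shortest paths closed under taking subpaths. The best bound we know for computing these in dense graphs is $O(n^{2.5286})$~\cite{GR21}, which is too slow for us. Section~\ref{sec:reduction} therefore proves a version of their reduction for unweighted undirected graphs that works with arbitrary shortest paths.

\head{Techniques.}
From~\cite{BCFS21} we take the use of sampled pivots to approximate the diameter, and the merging of fault-tolerant trees into one dictionary. The trees themselves are due to Chechik, Cohen, Fiat, and Kaplan~\cite{CCFK17}. Growing a distance bound geometrically while thinning out the pivots follows~\cite{Zwick02,Ren22}. Our random edge colorings are a variant of the random subgraphs in~\cite{WY13}. The undirected DSO uses the pivot hierarchy and the bottleneck edges of~\cite{BK09}, and it recovers distances from residues as in~\cite{Seidel95,SZ99}. Comparing the first unavoidable edges of two paths bit by bit inside a matrix product is an idea of Georgiadis, Graf, Italiano, Parotsidis, and Uzna\'nski~\cite{GGIPU17} for $2$-reachability. We adapt it to paths of bounded excess length.

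\section{Preliminaries}
\label{sec:prelims}

The graph $G=(V,E)$ is simple and unweighted, with $n\ge2$. We take it to be (strongly) connected. Otherwise all diameters are infinite, and for Theorem~\ref{thm:dso} the components can be treated separately. Space is counted in words of $O(\log n)$ bits. A walk $P$ has length $|P|$, and $P[u..v]$ is the part of a path $P$ between $u$ and $v$. We write $d(s,t,F)\in\mathbb N\cup\{\infty\}$ for the distance from $s$ to $t$ in $G-F$, and abbreviate it to $d(s,t)$ if $F=\emptyset$ and to $d(s,t,e)$ if $F=\{e\}$.

Whenever $|F|\le2$ and $d(s,t,F)<\infty$, we fix a shortest path $P(s,t,F)$ from $s$ to $t$ in $G-F$, with the same abbreviations. These paths only occur in the analysis, with one exception. If $G$ is undirected, we first compute all distances and a shortest-path tree for each source in time $\Otilde(n^\omega)$~\cite{Seidel95}, and $P(s,t)$ is the path in the tree of $s$. Level-ancestor structures~\cite{BF04} then give the $i$-th vertex of $P(s,t)$ in constant time. We assume no consistency between different trees.

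\subsection{Pivots and Distance Products}

After the paths are fixed, every vertex draws an independent uniform rank from $[0,1]$. For an integer $1\le h\le2n$, the set $B(h)$ of \emph{pivots} consists of the vertices of rank at most $c\ln(n)/h$, where $c$ is a large constant. Thus $V=B(1)\supseteq B(2)\supseteq\cdots$. The next two lemmas are standard, and their proofs are in Appendix~\ref{app:prelims}. We condition on the event of the first one throughout.

\begin{lemma}
\label{lem:pivots}
W.h.p., for all $h$, we have $|B(h)|=\Otilde(n/h)$, and any $h$ consecutive vertices of any path $P(s,t,F)$ include a vertex of $B(h)$.
\end{lemma}

The \emph{distance product} of two matrices is given by $(A\star W)[x,y]=\min_z(A[x,z]+W[z,y])$. An index $z$ attaining a finite minimum is a \emph{witness}.

\begin{lemma}[cf.~\cite{AGM97,SZ99,Zwick02}]
\label{lem:product}
Let $A,W$ be $r\times r$ matrices over $\mathbb N\cup\{\infty\}$ and let $K\ge1$ be an integer, where $r$, $K$, and the finite entries are polynomially bounded in $n$. Each of the following takes time $\Otilde(Kr^\omega)$.
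\begin{enumerate}
\item[(i)] Computing $A\star W$ with witnesses, if all finite entries are at most $K$.
\item[(ii)] Building a structure that, given $x$, $y$, and an integer $\theta$, returns $(A\star W)[x,y]$ in time $\Otilde(1)$, provided that every finite sum $A[x,z]+W[z,y]$ differs from $\theta$ by at most $K$.
\end{enumerate}
\end{lemma}

\section{Directed Graphs}
\label{sec:directed}

In this section, $f\in\{1,2\}$. We first compute replacement distances of length up to $L$ between about $n/L$ pivots, and then derive Theorems~\ref{thm:directed} and~\ref{thm:dual}. The point is that all failure sets can be handled by $\Otilde(L^f)$ distance products on the pivots, and that $L^2(n/L)^\omega\le n^\omega$.

\subsection{Fault-Tolerant Trees Between Pivots}
\label{sec:trees}

Everything in this subsection holds for undirected graphs as well. Let $L$ be a positive integer and $1\le\alpha\le2$. An \emph{$(L,\alpha)$-tree} for a pair $(x,y)$ is a rooted tree in which every node $\nu$ has a label $F_\nu\subseteq E$. The root has label $\emptyset$, and each node is of one of two kinds.
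\begin{itemize}
\item It holds a walk from $x$ to $y$ in $G-F_\nu$ of length $\ell(\nu)\le\alpha\min\{d(x,y,F_\nu),L\}$. If $|F_\nu|<f$, it has one child with label $F_\nu\cup\{e\}$ for each distinct edge $e$ of the walk. Otherwise it is a leaf.
\item It is a \emph{void} leaf with $\ell(\nu)=\infty$. This is only permitted if $d(x,y,F_\nu)>L$.
\end{itemize}
The tree has $O(L^f)$ nodes. If $|F|\le f$, at most five of them have a label contained in $F$. For an edge set $C$ of any size, let
\[
 \val_{xy}(C)=\max\{\ell(\nu)\mid F_\nu\subseteq C\}.
\]
This value is monotone in $C$.

\begin{lemma}
\label{lem:descend}
Let $|F|\le f$. If $\val_{xy}(F)<\infty$, one can find in time $\Otilde(1)$ a node whose walk avoids $F$ and has length at most $\val_{xy}(F)$. In particular, $d(x,y,F)\le\val_{xy}(F)$. If $d(x,y,F)\le L$, then also $\val_{xy}(F)\le\alpha\,d(x,y,F)$.
\end{lemma}

\begin{proof}
Start at the root. While the current walk contains an edge $e\in F$, move to the child for $e$. The labels stay inside $F$, so no visited node is void. The child exists because $e\in F\setminus F_\nu$ implies $|F_\nu|<f$. Each step is a look-up among the children of a node. For the last claim, every node with $F_\nu\subseteq F$ has $d(x,y,F_\nu)\le d(x,y,F)\le L$. So it is not void, and $\ell(\nu)\le\alpha\,d(x,y,F)$.
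\end{proof}

Fix $0<\eta\le1/2$ and $\gamma\ge0$. Suppose we have $(L,\alpha)$-trees for all pairs in $B(h)$, where $h=\lceil\eta L\rceil$. Let $L<L'\le\lceil3L/2\rceil$ and $\alpha'=(1+\gamma)\alpha\le2$. The following \emph{growth step} builds $(L',\alpha')$-trees for all pairs in $B(\lceil\eta L'\rceil)\subseteq B(h)$.

Set $g=\max\{1,\lfloor\gamma L/2\rfloor\}$. Draw $\Theta(\log n)$ fresh colorings $\chi$, each of which gives every edge an independent uniform color out of $80L$ colors. For each $\chi$ and each set $S$ of at most $f$ colors, form the matrix
\[
 A_{\chi,S}[x,z]=\big\lceil\val_{xz}(\chi^{-1}(S))/g\big\rceil\qquad(x,z\in B(h))
\]
and compute $A_{\chi,S}\star A_{\chi,S}$ with witnesses.

The new tree for $(x,y)$ is built from the root down. For a node with label $F$, we collect candidate walks that avoid $F$. If the old tree has $\val_{xy}(F)<\infty$, Lemma~\ref{lem:descend} gives one candidate. Further, each $\chi$ for which the product with $S=\chi(F)$ has a finite entry at $[x,y]$ gives a candidate as follows. Let $z^*$ be the witness. As $F\subseteq\chi^{-1}(S)$, Lemma~\ref{lem:descend} applies to $F$ in the old trees for $(x,z^*)$ and $(z^*,y)$, and we concatenate the two walks. The node holds the shortest candidate if there is one of length at most $\alpha'L'$. Otherwise it is void.

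\begin{lemma}
\label{lem:growth}
W.h.p., the growth step produces $(L',\alpha')$-trees. It takes time $\Otilde(L^f\min\{L,1/\gamma\}\,(n/h)^\omega)$, where $1/0=\infty$.
\end{lemma}

\begin{proof}
Fix $x,y,F$ and let $d=d(x,y,F)$. If $d>L'$, either outcome for the node is permitted. It thus suffices to find a candidate of length at most $\alpha'd$ when $d\le L'$. For $d\le L$, the old tree supplies it.

Let $L<d\le L'$. The vertices of $P(x,y,F)$ at positions $d-L,\dots,L$ number $2L-d+1\ge\lfloor L/2\rfloor+1\ge h$. So one of them is a pivot $z\in B(h)$. The distances $d(x,z,F)$ and $d(z,y,F)$ are at most $L$ and sum to $d$.

In the old trees for $(x,z)$ and $(z,y)$, at most ten nodes have a label inside $F$. Their walks contain at most $20L$ edges. Call $\chi$ \emph{good} if none of these edges outside $F$ has a color in $\chi(F)$. A coloring fails to be good with probability at most $20L\cdot2/(80L)=1/2$. So w.h.p.\ there is a good coloring for each of the polynomially many triples $(x,y,F)$.

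Let $\chi$ be good, $C=\chi^{-1}(\chi(F))$, and $A=A_{\chi,\chi(F)}$. In the two trees, every label inside $C$ is already inside $F$. This follows by induction from the root: if the label of the parent is inside $F$, then the added edge lies on one of the walks above and has a color in $\chi(F)$, so it belongs to $F$. Hence $\val_{xz}(C)=\val_{xz}(F)$ and $\val_{zy}(C)=\val_{zy}(F)$. The candidate for $\chi$ has length at most
\[
 g\,(A\star A)[x,y]\le\val_{xz}(F)+\val_{zy}(F)+2(g-1)\le\alpha d+\gamma L\le\alpha'd .
\]

We turn to the running time. For a coloring $\chi$ and an old tree, we group the nodes by $\chi(F_\nu)$ and record the largest $\ell(\nu)$ in each group. The value for $S$ is the maximum over the at most four subsets of $S$. All matrices are thus filled in time $\Otilde(L^f(n/h)^2)$. Their finite entries are at most $\lceil2L/g\rceil=O(\min\{L,1/\gamma\})$, so the $\Otilde(L^f)$ products meet the claimed bound by Lemma~\ref{lem:product}(i). A new walk is stored as its length and at most two pointers to older walks, which takes time $\Otilde(1)$ per node. Its edges are listed only at the $O(L^{f-1})$ nodes per tree with $|F|<f$. Pointers are nested to depth $O(\log n)$ in the iteration below, and we skip empty walks, so one listing takes time $\Otilde(L)$. The new trees therefore cost $\Otilde(L^f(n/h)^2)$ in total.
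\end{proof}

\begin{lemma}
\label{lem:trees}
Let $1\le L\le4n$, $0<\eta\le1/2$, and $0<\delta\le1$. W.h.p., one can compute for all pairs in $B(\lceil\eta L\rceil)$
\begin{enumerate}
\item[(i)] $(L,1)$-trees for $f=1$ in time $\Otilde(n^\omega/\eta^2)$;
\item[(ii)] $(L,1+\delta)$-trees for $f=2$ in time $\Otilde(n^\omega/(\eta^2\delta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $(1,1)$-trees on $B(1)=V$. If $x=y$, the root holds the empty walk. If $(x,y)$ is an edge, the root holds that edge and has a void child. Otherwise the root is void. We then apply $r=O(\log n)$ growth steps with $L_0=1$ and $L_{i+1}=\min\{L,\lceil3L_i/2\rceil\}$. With $h_i=\lceil\eta L_i\rceil$, we have $L_i^2(n/h_i)^\omega\le n^\omega/\eta^2$. For (i), take $\gamma=0$. For (ii), take $\gamma=\delta/(2r)$, so that $(1+\gamma)^r\le1+\delta$. In both cases, Lemma~\ref{lem:growth} gives the time bound.
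\end{proof}

\subsection{A \texorpdfstring{$(1+\eps)$}{(1+eps)}-approximate FDO for One and Two Failures}

We now prove Theorems~\ref{thm:directed} and~\ref{thm:dual}. To recognize an infinite diameter, we use the reachability oracle of van den Brand and Saranurak~\cite{BS19}. It has preprocessing time $O(n^\omega)$ and size $O(n^2)$. Given a constant number of deleted edges and vertices $u,v$, it decides in constant time, w.h.p.\ correctly, whether $u$ still reaches $v$. Since $G$ is strongly connected, $G-F$ is strongly connected if and only if $u$ reaches $v$ in $G-F$ for every $(u,v)\in F$.

Set $\eta=\eps/16$ and $\delta=\eps/4$. For every power of two $L<2n$, we compute the trees of Lemma~\ref{lem:trees}. Each node $\nu$ of each tree offers the value $\min\{\ell(\nu),L\}$ to its label. A static dictionary $H$ with constant look-up time~\cite{FKS84} stores the largest offer for every label that occurs. On query $F$, we return $\infty$ if $G-F$ is not strongly connected. Otherwise we return
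\[
 \widehat D=\frac{1}{1-\eps/4}\,\max\{H[F']\mid F'\subseteq F\text{ is a key of }H\}.
\]

\begin{lemma}
W.h.p., $\diam(G-F)\le\widehat D\le(1+\eps)\diam(G-F)$ for all $F$ with $|F|\le f$ such that $G-F$ is strongly connected.
\end{lemma}

\begin{proof}
Let $\Delta=\diam(G-F)$. A node $\nu$ in a tree for $(x,y)$ offers at most $(1+\delta)\,d(x,y,F_\nu)$, whether it is void or not. If $F_\nu\subseteq F$, this is at most $(1+\delta)\Delta$. Hence $\widehat D\le\frac{1+\eps/4}{1-\eps/4}\Delta\le(1+\eps)\Delta$.

For the other inequality, choose $s,t$ with $d(s,t,F)=\Delta$ and a power of two $L$ with $\Delta\le L<2\Delta$. Let $h=\lceil\eta L\rceil\le\Delta$. There are pivots $x,y\in B(h)$ among the first and the last $h$ vertices of $P(s,t,F)$, respectively. By Lemma~\ref{lem:descend} and the triangle inequality, their tree for this $L$ satisfies
\[
 \val_{xy}(F)\ge d(x,y,F)\ge\Delta-2(h-1)\ge(1-4\eta)\Delta=(1-\eps/4)\Delta .
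\]
As $L\ge\Delta$, some node with a label inside $F$ offers at least $(1-\eps/4)\Delta$.
\end{proof}

A query takes constant time, and Lemma~\ref{lem:trees} gives the two preprocessing times. For $f=2$, the trees for each $L$ have $\Otilde((n/\lceil\eta L\rceil)^2L^2)=\Otilde(n^2/\eps^2)$ nodes in total, which bounds the size of $H$. This proves Theorem~\ref{thm:dual}. For $f=1$, we evaluate the answers for $\emptyset$ and for all $m$ edges, keep them in a dictionary, and discard everything else. This proves Theorem~\ref{thm:directed}.

\section{Undirected Graphs}
\label{sec:undirected}

From now on, $G$ is undirected and one edge fails. We first study how the replacement distance varies as the failure moves along a shortest path. We then construct the DSO and finally turn it into an exact FDO. Let $N$ be the least power of two with $N\ge n$.

\subsection{Critical Edges}

The \emph{depth} of an edge $e=\{u,v\}$ from $s$ is $d(s,e)=\min\{d(s,u),d(s,v)\}$. Its \emph{excess} for the pair $(s,t)$ is
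\[
 \ex(s,t,e)=d(s,t,e)-d(s,t)\in\{0,\dots,n-1\}\cup\{\infty\}.
\]
For an integer $\kappa\ge0$, the edge is \emph{$\kappa$-critical} for $(s,t)$ if $\ex(s,t,e)>\kappa$. Equivalently, it lies on every $s$-$t$-path of length at most $d(s,t)+\kappa$. We use two simple facts.
\begin{itemize}
\item[(F1)] If two shortest $s$-$t$-paths have different edges at some depth from $s$, then both edges have excess $0$ for $(s,t)$. Indeed, a shortest path has only one edge at each depth, so each path avoids the edge of the other. Hence the sequence of excesses is the same along all shortest $s$-$t$-paths.
\item[(F2)] If a shortest $s$-$t$-path visits $s'$, $e$, and $t'$ in this order, then $\ex(s,t,e)\le\ex(s',t',e)$. This holds because $d(s,t,e)\le d(s,s')+d(s',t',e)+d(t',t)$.
\end{itemize}

\begin{lemma}
\label{lem:prefix}
Let $e$ be $\kappa$-critical for both $(s,t)$ and $(s,t')$, and let $d(s,e')<d(s,e)$. Then $e'$ is $\kappa$-critical for $(s,t)$ if and only if it is $\kappa$-critical for $(s,t')$.
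\end{lemma}

\begin{proof}
Let $u$ be the endpoint of $e$ closer to $s$. We show that $\ex(s,t,e')\le\kappa$ is equivalent to $\ex(s,u,e')\le\kappa$. The same then holds with $t'$ in place of $t$. The path $P(s,t)$ visits $u$, and from there on its edges have depth at least $d(s,e)$, so they differ from $e'$. This gives $\ex(s,t,e')\le\ex(s,u,e')$. Conversely, an $s$-$t$-path of length at most $d(s,t)+\kappa$ that avoids $e'$ must contain $e$, and thus $u$. Its part up to $u$ has length at most $d(s,t)+\kappa-d(u,t)=d(s,u)+\kappa$.
\end{proof}

The first consequence is a form of the bottleneck lemma of~\cite{BK09} that tells us which endpoint to move.

\begin{lemma}
\label{lem:split}
Let $P$ be a shortest $s$-$t$-path that visits $s'$ before $t'$, and let $J$ be a nonempty set of edges of $P[s'..t']$. Let $e^*\in J$ have the largest excess $\mu$ for $(s,t)$. Then, for $e\in J$,
\[
 \ex(s,t,e)=\begin{cases}
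 \min\{\mu,\ex(s,t',e)\}&\text{if }d(s,e)\le d(s,e^*),\\
 \min\{\mu,\ex(s',t,e)\}&\text{if }d(s,e)\ge d(s,e^*).
 \end{cases}
\]
\end{lemma}

\begin{proof}
The cases are symmetric under reversing $P$, so we treat the first. The left side is at most the right side by (F2) and the choice of $e^*$. Now let $0\le\kappa<\min\{\mu,\ex(s,t',e)\}$. Then $e^*$ is $\kappa$-critical for $(s,t)$, and by (F2) also for $(s,t')$. The edge $e$ is $\kappa$-critical for $(s,t')$. Either $e=e^*$ or Lemma~\ref{lem:prefix} applies, and in both cases $\ex(s,t,e)>\kappa$.
\end{proof}

The second consequence is that a long path can be searched without inspecting all its edges.

\begin{lemma}
\label{lem:search}
Let $s\in V$ and let $k\le N$ be a power of two. Suppose $\ex(s,t,e)$ can be evaluated in time $\Otilde(1)$ for all $t\in B(k)$ and $e\in E$. After $\Otilde(n)$ preprocessing time, the following can be found in time $\Otilde(1)$, given $t\in B(k)$ and a subpath $J$ of $P(s,t)$ specified by an interval of depths:
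\begin{enumerate}
\item[(i)] for a given $\kappa$, the first edge of $J$ that is $\kappa$-critical for $(s,t)$, if there is one;
\item[(ii)] an edge of $J$ with the largest excess for $(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each power of two $l$ with $k\le l\le N$ and each $w\in B(l)$, we evaluate the excess for $(s,w)$ of the last $2l$ edges of $P(s,w)$, or of all its edges if there are fewer. We store these values by depth in a balanced tree with subtree maxima. There are $\Otilde(n)$ values in total.

For (i), let $P=P(s,t)$. Let $t_l$ be the last vertex of $P$ in $B(l)$, or $s$ if there is none, and put $t_{2N}=s$. We have $t_k=t$, and the subpaths $P_l=P[t_{2l}..t_l]$ partition the edges of $P$. By Lemma~\ref{lem:pivots}, $P_l$ has fewer than $2l$ edges. By (F1), their excesses for $(s,t_l)$ are among the stored values. So for each $l$ we can find the first edge of $J\cap P_l$ that is $\kappa$-critical for $(s,t_l)$. We test these $O(\log n)$ candidates and return the first one along $P$ that is $\kappa$-critical for $(s,t)$.

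To see that this is correct, let the true answer $e$ lie on $P_l$. By (F2), it is $\kappa$-critical for $(s,t_l)$. By Lemma~\ref{lem:prefix}, an earlier edge of $J$ with this property would also be $\kappa$-critical for $(s,t)$, contrary to the choice of $e$. So $e$ is a candidate.

For (ii), a binary search finds the largest $\kappa\in\{0,\dots,n\}$ for which (i) returns an edge, and that edge has the largest excess. If there is no such $\kappa$, all excesses are $0$.
\end{proof}

\subsection{A DSO in Matrix Multiplication Time}
\label{sec:dso}

This subsection proves Theorem~\ref{thm:dso}. For powers of two $a,b\le N$, \emph{level $(a,b)$} is a structure that returns $d(x,y,e)$ in time $O(\log n)$ for all $x\in B(a)$, $y\in B(b)$, and $e\in E$. Level $(1,1)$ is the desired DSO. Levels $(a,b)$ and $(b,a)$ are the same by symmetry. We build the levels in order of decreasing product $ab$, each in time $\Otilde(n^\omega)$.

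For each $b$, we apply Lemma~\ref{lem:trees}(i) with $L=2b$ and $\eta=1/2$. By Lemma~\ref{lem:descend}, this gives a \emph{short table} that, for $u,v\in B(b)$, returns $d(u,v,e)$ if this distance is at most $2b$, and $\infty$ otherwise. The short table for $b=N$ is level $(N,N)$.

Now fix $b\le a$ with $b<N$. Level $(a,2b)$ is available, and so is level $(2a,b)$ if $a<N$. For $x\in B(a)$, we divide the graph into \emph{layers} of width $b$. A vertex $v$ is in layer $\lambda_x(v)=\lfloor d(x,v)/b\rfloor$, and $E_i(x)$ is the set of edges $e$ with $\lfloor d(x,e)/b\rfloor=i$. For $y\in B(b)$, an edge of $G$ is \emph{far} for $(x,y)$ if it belongs to $\Phi(x,\lambda_x(y))$, where
\[
 \Phi(x,j)=\{e\in E\mid 2a\le d(x,e)<(j-2)\,b\}.
\]
There are no far edges if $a=N$. The edges of $P(x,y)$ that are not far are \emph{near}. They lie in the first $2a/b$ layers or in the layers $\lambda_x(y)-2,\dots,\lambda_x(y)$, so there are $O(a)$ of them. We will reach $y$ from the pivots in
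\[
 Z(y)=\{z\in B(2b)\mid d(z,y)<2b\}.
\]
Both endpoints of a far edge have distance at least $2b$ from $y$. Therefore,
\begin{equation}
\label{eq:far}
 d(z,y,e)=d(z,y)\qquad\text{for all $z\in Z(y)$ and all far edges $e$.}
\end{equation}

\head{Extending distances to the denser pivot set.}
For $S\subseteq E$, let $\rho_S(u,v)$ be the maximum of $d(u,v)$ and all $d(u,v,e)$ with $e\in S$. Only edges of $S$ on $P(u,v)$ can raise this maximum. As a maximum of metrics, $\rho_S$ is symmetric and satisfies the triangle inequality. The symmetry is what makes the following products cheap although their entries are large, and it is the reason why we need an undirected graph.

\begin{lemma}
\label{lem:extend}
Let $W$ be a matrix on $B(2b)\times B(b)$ with $W[z,y]=\infty$ for $z\notin Z(y)$. Suppose we are given values $g(x,j,\tau,z)$ for all $x\in B(a)$, $\tau\in\{1,\dots,T\}$, $z\in B(2b)$, and $j$ with $|j-\lambda_x(z)|\le2$. Let all entries and values be in $\{0,\dots,2n\}\cup\{\infty\}$, and let $T=\Otilde(n)$. After preprocessing in time $\Otilde(b\,(1+Tb/a)(n/b)^\omega)$, we can evaluate
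\[
 \min_{z\in Z(y)}\big(g(x,\lambda_x(y),\tau,z)+W[z,y]\big)
\]
for given $x,\tau,y$ in time $\Otilde(1)$ in each of two situations.
\begin{enumerate}
\item[(i)] We know an integer $\theta$ from which all finite sums in the minimum differ by at most $4b$.
\item[(ii)] There is a set $S\subseteq E$ such that every $z$ with $W[z,y]<\infty$ satisfies $g(x,\lambda_x(y),\tau,z)=\rho_S(x,z)$ and $\rho_S(z,y)\le W[z,y]<2b$. In this case, the minimum is at least $\rho_S(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a matrix $A$ with rows $(x,\tau,r)$, where $r\in\{0,\dots,4\}$. Its entry in column $z$ is $g(x,j,\tau,z)$ for the unique $j\equiv r\pmod5$ with $|j-\lambda_x(z)|\le2$. For $z\in Z(y)$, we have $|\lambda_x(y)-\lambda_x(z)|\le2$. So the minimum is the entry of $A\star W$ in row $(x,\tau,\lambda_x(y)\bmod5)$ and column $y$. The matrix $A$ has $\Otilde(Tn/a)$ rows and, after padding with $\infty$, splits into $\Otilde(1+Tb/a)$ square blocks of side $\Otilde(n/b)$. Lemma~\ref{lem:product}(ii) with $K=4b$ gives (i).

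In situation (ii), the triangle inequality shows for every $z$ with $W[z,y]<\infty$ that
\[
 \rho_S(x,y)\le\rho_S(x,z)+W[z,y]\le\rho_S(x,y)+\rho_S(y,z)+W[z,y]\le\rho_S(x,y)+4b .
\]
We keep one such $z$ for each column $y$ and use its sum as $\theta$. If there is no such $z$, or if its sum is infinite, then the minimum is infinite.
\end{proof}

\head{Near edges.}
Draw $\Theta(\log n)$ independent uniform colorings of $E$ with $6b$ colors. For each color class $C$ of each coloring, we apply Lemma~\ref{lem:extend} as follows. Let $W[z,y]=\rho_C(z,y)$ if this is less than $2b$, and $W[z,y]=\infty$ otherwise. For given $j$, the $T=2a/b+3$ values of $\tau$ stand for the layers $i=0,\dots,2a/b-1$ and $i=j-2,j-1,j$. We set $g(x,j,\tau,z)=\rho_{C\cap E_i(x)}(x,z)$. This is situation (ii) with $S=C\cap E_i(x)$.

For a pair $(x,y)$ and a near edge $e\in E_i(x)$, we evaluate the minimum for layer $i$ and each class $C$ that contains $e$. We store the smallest among these values and the entry of the short table for $(x,y,e)$.

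\begin{lemma}
\label{lem:near}
W.h.p., the stored value is $d(x,y,e)$ for all $x\in B(a)$, $y\in B(b)$, and near edges $e$. All these values are computed in time $\Otilde(n^\omega)$.
\end{lemma}

\begin{proof}
Each minimum is at least $\rho_{C\cap E_i(x)}(x,y)\ge d(x,y,e)$, and the short table never underestimates. This settles the cases $d(x,y,e)=\infty$ and $d(x,y,e)\le2b$. Otherwise, the last $2b$ vertices of $P(x,y,e)$ contain a pivot $z\in B(2b)$. It satisfies $d(z,y,e)<2b$ and $d(x,z,e)+d(z,y,e)=d(x,y,e)$. Fewer than $3b$ edges lie on $P(z,y)$ or in $P(x,z)\cap E_i(x)$. With probability at least $1/2$, the color class $C$ of $e$ contains none of them other than $e$. In this case, $\rho_{C\cap E_i(x)}(x,z)=d(x,z,e)$ and $W[z,y]=d(z,y,e)$, so the minimum is $d(x,y,e)$. A union bound over all $(x,y,e)$ gives the first claim.

To fill in $g$, each pair $(x,z)$ needs the edges of $P(x,z)$ in $O(a/b)$ layers. We query these $O(a)$ edges at level $(a,2b)$ and sort the results by color and layer. To fill in $W$, each pair with $d(z,y)<2b$ queries the edges of $P(z,y)$ in the short table. These steps, and the evaluations for all near edges, take time $\Otilde(n^2)$. The $\Otilde(b)$ applications of Lemma~\ref{lem:extend} take time $\Otilde(b^2(n/b)^\omega)=\Otilde(n^\omega)$.
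\end{proof}

\head{Far edges.}
There may be too many far edges to treat them one by one. We compute a single number $U(x,y)$ per pair instead. Suppose that $P=P(x,y)$ has a far edge. Let $x'$ be its first vertex in $B(2a)$ and $y'$ its last vertex in $B(2b)$. By Lemma~\ref{lem:pivots}, $d(x,x')<2a$ and $d(y',y)<2b$. So we find them in time $O(a)$, and all far edges of $P$ lie on $P[x'..y']$.

For $z\in B(2b)$ and $0\le\kappa<4b$, let $\varphi_\kappa(x,z)$ be the edge of least depth from $x$ among the $\kappa$-critical edges for $(x,z)$ of depth at least $2a$. It is undefined if there is no such edge. Call $(z,\kappa)$ \emph{safe} for $(x,y)$ unless $\varphi_\kappa(x,z)$ and $\varphi_\kappa(x,y')$ are both defined and equal. Writing $\Phi=\Phi(x,\lambda_x(y))$, we let $U(x,y)=\min\{U_1,U_2\}$, where
\begin{align*}
 U_1&=\min\{\rho_\Phi(x,z)+d(z,y)\mid z\in Z(y)\},\\
 U_2&=\min\{d(x,z)+\kappa+d(z,y)\mid z\in Z(y),\ 0\le\kappa<4b,\ (z,\kappa)\text{ safe}\}.
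\end{align*}
The number $U(x,y)$ accounts for replacement paths that bypass all of $P[x'..y']$. Roughly, $U_1$ covers those that are much longer than $P$, and $U_2$ covers the others.

\begin{lemma}
\label{lem:formula}
Every far edge $e$ of $P$ satisfies
\[
 d(x,y,e)=\min\{\,d(x,x')+d(x',y,e),\ \ d(x,y',e)+d(y',y),\ \ U(x,y)\,\}.
\]
\end{lemma}

\begin{proof}
We first show that no term is smaller than $d(x,y,e)$. For the first two, this is (F2). For $U_1$, it follows from $\rho_\Phi(x,z)\ge d(x,z,e)$ and~\eqref{eq:far}. For $U_2$, suppose that $z\in Z(y)$ and $d(x,y,e)>d(x,z)+\kappa+d(z,y)$. In particular, $d(x,y,e)>d(x,y)+\kappa$. Applying~\eqref{eq:far} to $z$ and to $y'\in Z(y)$ gives
\begin{align*}
 d(x,z,e)&\ge d(x,y,e)-d(z,y)>d(x,z)+\kappa,\\
 d(x,y',e)&\ge d(x,y,e)-d(y',y)>d(x,y')+\kappa .
\end{align*}
So $e$ is $\kappa$-critical for both $(x,z)$ and $(x,y')$, and its depth is at least $2a$. By Lemma~\ref{lem:prefix}, the two pairs have the same $\kappa$-critical edges of smaller depth. Hence $\varphi_\kappa(x,z)$ and $\varphi_\kappa(x,y')$ are defined and equal, and $(z,\kappa)$ is not safe.

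It remains to find a term that is at most $d(x,y,e)$ when this distance is finite. Let $R=P(x,y,e)$. Suppose first that $R$ contains a vertex $w$ of $P[x'..y']$. If $w$ precedes $e$ on $P$, then $P[x'..w]$ followed by $R[w..y]$ avoids $e$, so the first term is at most $d(x,w)+|R[w..y]|\le|R|$. If $w$ follows $e$, the second term is at most $|R|$ by symmetry.

Suppose now that $R$ has no vertex in common with $P[x'..y']$. Since $|R|\ge d(x,y)\ge2b$, the last $2b$ vertices of $R$ contain a pivot $z\in Z(y)$. Let $R'=R[x..z]$ and $\kappa=|R'|-d(x,z)$. We show that $U(x,y)\le|R'|+d(z,y)$, which is at most $|R|$.

\emph{Case $\kappa<4b$.} If $\varphi_\kappa(x,z)$ is defined, it lies on $R'$ because $|R'|=d(x,z)+\kappa$. If $\varphi_\kappa(x,y')$ is defined, it lies on the shortest path $P[x..y']$ at depth at least $2a$, and hence on $P[x'..y']$. The two cannot be the same edge. So $(z,\kappa)$ is safe and $U_2\le|R'|+d(z,y)$.

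\emph{Case $\kappa\ge4b$.} Consider any $e'\in\Phi$. If $e'$ is not on $R'$, then $d(x,z,e')\le|R'|$. If it is on $R'$, then it is not on $P$, since the far edges of $P$ lie on $P[x'..y']$. By~\eqref{eq:far}, we then have
\[
 d(x,z,e')\le d(x,y)+d(y,z)\le d(x,z)+4b\le|R'| .
\]
Thus $\rho_\Phi(x,z)\le|R'|$ and $U_1\le|R'|+d(z,y)$.
\end{proof}

\begin{lemma}
\label{lem:U}
All values $U(x,y)$ can be computed in time $\Otilde(n^\omega)$.
\end{lemma}

\begin{proof}
Level $(a,2b)$ lets us apply Lemma~\ref{lem:search} with $k=2b$ to each $x\in B(a)$. Part (i) gives all edges $\varphi_\kappa(x,z)$. Part (ii) gives $\rho_{\Phi(x,j)}(x,z)$ for all $z\in B(2b)$ and $|j-\lambda_x(z)|\le2$, because $\Phi(x,j)$ is defined by an interval of depths. This takes time $\Otilde(n^2)$. Let $W[z,y]=d(z,y)$ for $z\in Z(y)$, and $\infty$ otherwise.

For $U_1$, use Lemma~\ref{lem:extend} with $T=1$ and $g(x,j,1,z)=\rho_{\Phi(x,j)}(x,z)$. By~\eqref{eq:far}, this is situation (ii).

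For $U_2$, number the edges from $1$ to $m$. Let $p_\kappa(x,z)$ be the number of $\varphi_\kappa(x,z)$, or $0$ if it is undefined. Let $q_\kappa(x,y)$ be the number of $\varphi_\kappa(x,y')$, or $m+1$ if it is undefined. Then $(z,\kappa)$ is safe exactly if these two numbers differ in some bit. Let $\tau$ range over the $T=\Otilde(b)$ triples $(\kappa,i,\beta)$, where $i$ is a bit position and $\beta\in\{0,1\}$. Set $g(x,j,\tau,z)=d(x,z)$ if bit $i$ of $p_\kappa(x,z)$ is $\beta$, and $\infty$ otherwise. Every finite sum has the form $d(x,z)+d(z,y)$ with $z\in Z(y)$, so it lies between $d(x,y)$ and $d(x,y)+4b$. This is situation (i) with $\theta=d(x,y)$. For each triple in which $\beta$ differs from bit $i$ of $q_\kappa(x,y)$, we evaluate the minimum and add $\kappa$. The smallest result is $U_2$.

There are $\Otilde(b)$ evaluations per pair, and so $\Otilde(n^2)$ in total. Since $b\le a$, the preprocessing in Lemma~\ref{lem:extend} takes time $\Otilde(b^2(n/b)^\omega)=\Otilde(n^\omega)$.
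\end{proof}

\head{Completing the level.}
We can now evaluate $d(x,y,e)$ in time $\Otilde(1)$ for all $x\in B(a)$, $y\in B(b)$, and $e\in E$. Edges outside $P(x,y)$ have excess $0$, near edges are stored, and far edges are covered by Lemma~\ref{lem:formula}. However, that formula calls two other levels, and using it as the query algorithm would make the recursion branch. We therefore use it only during the preprocessing. With it, we apply Lemma~\ref{lem:search}(ii) with $k=b$ to find, for each pair, a far edge $e^*$ of $P(x,y)$ with the largest excess $\mu$. This takes time $\Otilde(n^2)$.

For each pair $(x,y)$, level $(a,b)$ stores the values of the near edges, indexed by depth. If $P(x,y)$ has far edges, it also stores $x'$, $y'$, $e^*$, and $\mu$. This needs $\Otilde((n/a)(n/b)\,a)=\Otilde(n^2)$ space. A query for a far edge of $P(x,y)$ is answered by Lemma~\ref{lem:split}, with a single call either for $(x,y')$ at level $(a,2b)$ or for $(x',y)$ at level $(2a,b)$. All other queries are answered directly. Each call doubles the product $ab$ and adds constant time, so the query time is $O(\log n)$. There are $O(\log^2n)$ levels, and Theorem~\ref{thm:dso} follows from Lemmas~\ref{lem:near} to~\ref{lem:U}.

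\subsection{An Exact FDO}
\label{sec:reduction}

Finally, we compute $\diam(G-e)$ for all edges in $\Otilde(n^2)$ further time, which proves Theorem~\ref{thm:exact}. This is the counterpart of the reduction of Hiken et al.~\cite{HKNV26}, with (F1) taking the place of canonical paths.

Initialize $D[e]=\diam(G)$ for all $e\in E$. Using the DSO, set up Lemma~\ref{lem:search} for every source and all targets in $B(1)=V$. A \emph{request} to an ordered pair $(v,w)$ consists of an interval $I$ of depths, a base $d_0$, and a cap $\mu$. For every edge $e$ of $P(v,w)$ with $d(v,e)\in I$, it raises $D[e]$ to at least $d_0+\min\{\mu,\ex(v,w,e)\}$.

For each ordered pair $(s,t)$ and each power of two $k\le n$, let $J$ be the set of edges $e$ of $P(s,t)$ with
\[
 k-1\le d(s,e)<2k-1\qquad\text{and}\qquad d(s,e)\le d(t,e).
\]
These edges are consecutive. If $J$ is nonempty, let $s'$ be the first and $t'$ the last vertex of $P(s,t)$ in $B(k)$. One traversal of the tree of $s$ per value of $k$ finds them for all $t$. By Lemma~\ref{lem:pivots}, $d(s,s')$ and $d(t',t)$ are at most $k-1$, so $J$ lies between $s'$ and $t'$. We find an edge $e^*\in J$ with the largest excess $\mu$ for $(s,t)$, and issue two requests with base $d(s,t)$ and cap $\mu$. The first goes to $(s,t')$ and covers the depths of the edges of $J$ up to and including $e^*$. The second goes to $(s',t)$ and covers the depths, now measured from $s'$, of the remaining edges of $J$.

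\begin{lemma}
After all requests are executed, $D[e]=\diam(G-e)$ for every edge $e$. The requests can be executed in total time $\Otilde(n^2)$.
\end{lemma}

\begin{proof}
Consider a request from $(s,t)$ to $(v,w)$ and a depth that it covers. Let $e\in J$ be the edge of $P(s,t)[v..w]$ at this depth, and $\tilde e$ the edge of $P(v,w)$ at this depth. If $\tilde e=e$, the request offers exactly $d(s,t,e)$ to $D[e]$, by Lemma~\ref{lem:split}. Otherwise, both edges have excess $0$ for $(v,w)$ by (F1), and the request offers $d(s,t)\le\diam(G)$ to $D[\tilde e]$. So no entry exceeds the true diameter.

Conversely, suppose that $\diam(G-e)=d(s,t,e)>\diam(G)$, where we name $s$ and $t$ so that $d(s,e)\le d(t,e)$. Then $e$ has positive excess for $(s,t)$. So it lies on $P(s,t)$ and belongs to $J$ for some $k$. Let $(v,w)$ receive the request that covers its depth. By (F2), $e$ has positive excess for $(v,w)$. Hence $\tilde e=e$, and $D[e]$ is raised to $d(s,t,e)$.

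For the running time, fix $k$. There are $O(n^2)$ requests. They go to the $\Otilde(n^2/k)$ pairs with an endpoint in $B(k)$ and only cover depths below $2k$. For each such pair $(v,w)$, we sweep over the edges of $P(v,w)$ at these depths. We keep the requests that cover the current depth in a balanced search tree ordered by $\mu$, with subtree maxima of $d_0$ and of $d_0+\mu$. If the current edge has excess $\xi$ for $(v,w)$, its best offer is
\[
 \max\Big\{\max_{\mu\le\xi}(d_0+\mu),\ \ \xi+\max_{\mu>\xi}d_0\Big\},
\]
where a term with an empty range is omitted. This takes one DSO query and $O(\log n)$ further time. Each request is inserted and deleted once. The time is thus $\Otilde(n^2)$ for each of the $O(\log n)$ values of $k$.
\end{proof}

The oracle of Theorem~\ref{thm:exact} consists of $\diam(G)$ and the $m$ values $D[e]$, kept in a static dictionary~\cite{FKS84}.

\appendix

\section{Deferred Proofs from Section~\ref{sec:prelims}}
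\label{app:prelims}

\begin{proof}[Proof of Lemma~\ref{lem:pivots}]
The expected size of $B(h)$ is at most $cn\ln(n)/h$, and this bound is at least $(c/2)\ln n$. A Chernoff bound shows that w.h.p.\ the size is at most twice the bound. A fixed set of $h$ vertices misses $B(h)$ with probability at most $n^{-c}$. There are $O(n^6)$ paths $P(s,t,F)$, each with $O(n^2)$ subpaths, so a union bound applies for large $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Part (i) is the algorithm of Alon, Galil, and Margalit~\cite{AGM97}, with witnesses computed as in~\cite{Zwick02}. For (ii), let $M=2K+1$. Replace each finite entry $w$ by the monomial $X^{w\bmod M}$ and each infinite entry by $0$. We multiply the two polynomial matrices by substituting for $X$ the least power of two larger than $r$. This is one product of matrices with $\Otilde(K)$-bit entries and takes time $\Otilde(Kr^\omega)$. All coefficients of the product lie between $0$ and $r$, so they can be read off, and nothing cancels. The exponents in entry $[x,y]$, taken modulo $M$, are thus exactly the residues of the finite sums $A[x,z]+W[z,y]$. We store them in sorted order. If there are none, the answer is $\infty$. Otherwise, under the promise, each residue determines a unique sum in $[\theta-K,\theta+K]$. The smallest sum belongs to the first stored residue at or after $(\theta-K)\bmod M$ in cyclic order, which we find by binary search.
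\end{proof}

\end{document}
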